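\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Type III Exceptional $X_m$-Laguerre Polynomials]{The Type III Exceptional $X_m$-Laguerre Polynomials: A Short Proof of Their Completeness and Spectral Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33C45, 34B24, 42C05. Secondary: 47B25.}
\keywords{exceptional orthogonal polynomials, Laguerre polynomials, completeness, self-adjoint operator}

\begin{abstract}
In 2014, Liaw, Littlejohn, Milson and Stewart introduced the Type III exceptional $X_m$-Laguerre polynomials. They showed that, although the degrees $1,\ldots,m$ are absent, these polynomials form a complete orthogonal set of eigenfunctions of a self-adjoint second-order differential operator, and they found the norms and the spectrum. We give a short, self-contained proof of this theorem. Up to a common factor, the derivatives of the Type III polynomials are classical Laguerre polynomials. Completeness follows by integrating a classical expansion term by term, and the operator is then identified directly with a diagonal one. The proof needs no density theorem for polynomial ideals, no contour integration, no classification of endpoints and no Glazman--Krein--Naimark theory.
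\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $A$ of non-negative integers. Polynomials $\{p_n\}_{n\in\mathbb{N}_0\setminus A}$, with $\deg p_n=n$, are said to form an \emph{exceptional orthogonal polynomial system} of codimension $|A|$ when
\begin{enumerate}
\item[(a)] they are orthogonal on an interval with respect to a positive weight having finite moments;
\item[(b)] they are all eigenfunctions of a single second-order differential expression;
\item[(c)] no polynomial whose degree lies in $A$ is an eigenfunction of that expression.
\end{enumerate}
For $A=\varnothing$, Bochner's theorem \cite{Bochner} leaves only the classical families. G\'omez-Ullate, Kamran and Milson \cite{GKM09} settled the case $A=\{0\}$, and Odake and Sasaki \cite{OS1,OS2} found the Type I and Type II Laguerre families, for which $A=\{0,\ldots,m-1\}$. Liaw, Littlejohn, Milson and Stewart \cite{LLMS} added the Type III family, for which $A=\{1,\ldots,m\}$. It is related to potentials studied earlier by Grandati \cite{Grandati}.

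The main theorem of \cite{LLMS}, stated there in parts as Theorems 5.1, 5.3, 5.4 and 5.8, says the following for $m\in\mathbb{N}$ and $-1<\alpha<0$. The Type III polynomials form a complete orthogonal set, with explicit norms, for the weight
\[
W(x)=\frac{x^{\alpha}e^{-x}}{\eta(x)^2}\quad(0<x<\infty),\qquad\text{where }\eta(x)=L_m^{-\alpha-1}(-x).
\]
They are the eigenfunctions of a self-adjoint differential operator determined by the boundary condition $\lim_{x\to0^+}x^{\alpha+1}f'(x)=0$, and the spectrum of this operator is $\{n-m+\alpha\mid n=0,m+1,m+2,\ldots\}$.

The original proof has three substantial steps. For completeness, the span of the polynomials is identified through conditions at the zeros of $\eta$ and a dimension count, and a density lemma for the polynomial multiples of $\eta$ \cite[Lemma 3]{GKM12} is then applied. This scheme recurs for other families (see \cite{GGMcorr}), and Berg, Simanek and Wellman \cite{BSW} prove a general density result of this kind. The norm of the constant polynomial is obtained from a Mellin--Barnes integral; Dur\'an and P\'erez \cite{DP} also use contour integration for exceptional Laguerre norms. Self-adjointness comes from a limit-point/limit-circle analysis of both endpoints, followed by the Glazman--Krein--Naimark theory \cite{Naimark}. More recently, Frymark and Stewart Kelly \cite{FSK} have studied all self-adjoint extensions by means of boundary triples.

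In this paper we replace each of the three steps by a few lines of real analysis. The derivatives of the non-constant Type III polynomials are visibly an orthogonal basis for the weight $xW$. We expand the derivative of a test function in this basis and integrate. The only ambiguity is a constant of integration, and the constant is precisely the remaining member of the family. This proves completeness. The norm of the constant comes from a recursion in $m$ with $\alpha$ fixed, so every integral converges. Finally, two elementary inclusions show that the differential operator, on exactly the stated domain, is the diagonal operator defined by the basis.

Several ingredients are borrowed. The derivative formula is \cite[Lemma 5.3]{LLMS}, which we reprove, and the computation of norms by integration by parts follows \cite{GKM10,LLMS}. Transferring spectral information through a first-order factor is the commutation method of Deift \cite{Deift}. G\'omez-Ullate, Grandati and Milson \cite{GGM} adapted it to prove completeness of the exceptional Hermite polynomials, and theirs is the earlier argument closest to ours. It determines the adjoints of the first-order factors and uses the limit-point property, neither of which is needed here. Deducing self-adjointness from a basis of eigenfunctions is a textbook device \cite[Section 1.2]{Davies}.

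The paper is arranged as follows. Section \ref{S2} lists the classical facts that we use. Section \ref{S3} contains the whole proof: the eigenvalue equation (Theorem \ref{Eigen}), orthogonality and norms (Theorem \ref{Norms}), completeness (Theorem \ref{Complete}) and the self-adjoint operator (Theorem \ref{SA}). Section \ref{S4}, which is not needed for the main theorem, applies the same lemmas to the Type I and Type II operators and to the location of the roots.

\medskip
\underline{Notation}: We write $\mathbb{N}=\{1,2,\ldots\}$ and $\mathbb{N}_0=\mathbb{N}\cup\{0\}$. For a weight $w$ on $(0,\infty)$, we abbreviate the complex Hilbert space $L^2((0,\infty);w)$ to $L^2(w)$. Results of \cite{LLMS} are numbered as in its July 2014 version.

\section{The Classical Laguerre Polynomials and Two Standard Facts}\label{S2}

For real $a$ and $n\in\mathbb{N}_0$, let
\begin{equation}\label{Ldef}
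L_n^{a}(x)=\sum_{i=0}^{n}\binom{n+a}{n-i}\frac{(-x)^i}{i!},
\end{equation}
and put $L_{-1}^a=0$. The polynomial $y=L_n^a$ satisfies
\begin{equation}\label{Lode}
xy''+(a+1-x)y'+ny=0,\qquad y'=-L_{n-1}^{a+1},
\end{equation}
and
\begin{equation}\label{Llad}
x(L_n^a)'=nL_n^a-(n+a)L_{n-1}^a,\qquad x(L_{n-1}^a)'=nL_n^a-(n+a-x)L_{n-1}^a .
\end{equation}
These are \cite[(5.1.2), (5.1.14)]{Szego}, combined for the last formula with the three-term recurrence \cite[(5.1.10)]{Szego}. Being polynomial identities in $a$, they hold for all real $a$. For $a>-1$, the sequence $\{L_n^a\}_{n=0}^\infty$ is an orthogonal basis of $L^2(x^ae^{-x})$, and
\begin{equation}\label{Lnorm}
\int_0^\infty L_n^a(x)^2x^ae^{-x}\,dx=\frac{\Gamma(n+a+1)}{n!};
\end{equation}
see \cite[(5.1.1) and Theorem 5.7.1]{Szego}.

We also use two standard facts from analysis.
\begin{enumerate}
\item[(F1)] If $u_N$ are polynomials such that $u_N\to u$ and $u_N'\to v$ in $L^2$ of every compact subinterval of $(0,\infty)$, then $u$ has a locally absolutely continuous representative, and $u'=v$.
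\item[(F2)] If $\{e_n\}$ is an orthonormal basis of a Hilbert space and the numbers $\lambda_n$ are real, then the diagonal operator
\[
Mf=\sum\lambda_n(f,e_n)e_n,\qquad \mathcal{D}(M)=\Big\{f\;\Big|\;\sum\lambda_n^2|(f,e_n)|^2<\infty\Big\},
\]
is self-adjoint, and its spectrum is the closure of $\{\lambda_n\}$.
\end{enumerate}

\section{The Type III Exceptional $X_m$-Laguerre Polynomials}\label{S3}

Let $m\in\mathbb{N}$ and $-1<\alpha<0$. For $j\in\mathbb{N}_0$, set
\[
\eta_j(x)=L_j^{-\alpha-1}(-x),\qquad W_j(x)=\frac{x^\alpha e^{-x}}{\eta_j(x)^2},
\]
and write $\eta=\eta_m$ and $W=W_m$. By \eqref{Ldef}, $\eta_j$ has positive coefficients. Hence $W_j$ has finite moments, and $xW_j$ times any polynomial tends to $0$ at both $0$ and $\infty$. We work in the two spaces
\[
H=L^2(W)\qquad\text{and}\qquad K=L^2(xW).
\]

The Type III polynomials $P_n=L_{m,n}^{\mathrm{III},\alpha}$ are indexed by $I=\{0,m+1,m+2,\ldots\}$. They are defined by $P_0=1$ and, for $n>m$,
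\begin{equation}\label{Pdef}
P_n(x)=xL_{n-m-2}^{\alpha+2}(x)L_m^{-\alpha-1}(-x)+(m+1)L_{n-m-1}^{\alpha+1}(x)L_{m+1}^{-\alpha-2}(-x).
\end{equation}
The Type III differential expression is $\ell[y]=\tau[y]+(\alpha-m)y$, where
\begin{equation}\label{tau}
\tau[y]=-\frac{(xWy')'}{W}=-xy''+\Big(x-\alpha-1+2x\frac{\eta'}{\eta}\Big)y'.
\end{equation}

\subsection{The Eigenvalue Equation}

The algebra that we need is contained in a pair of first-order identities.

\begin{lemma}\label{Pair}
Let $n>m$ and $q=L_{n-m-1}^{\alpha+1}$. Then
\begin{equation}\label{pair}
P_n'=n\eta q\qquad\text{and}\qquad WP_n=-(xW\eta q)'.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi(x)=(m+1)L_{m+1}^{-\alpha-2}(-x)$. From \eqref{Lode} and \eqref{Pdef},
\begin{equation}\label{xi}
\xi'=(m+1)\eta,\qquad \xi=x\eta'+(x-\alpha-1)\eta,\qquad P_n=\xi q-x\eta q';
\end{equation}
the middle formula is Laguerre's equation for $L_{m+1}^{-\alpha-2}$, evaluated at $-x$. Therefore, by Laguerre's equation for $q$,
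\[
P_n'=\eta\big((m+1)q+(x-\alpha-2)q'-xq''\big)=n\eta q.
\]
Also $(xW\eta)'=(x^{\alpha+1}e^{-x}/\eta)'=-W\xi$, so $(xW\eta q)'=W(x\eta q'-\xi q)=-WP_n$.
\end{proof}

\begin{theorem}\label{Eigen}
For $n\in I$, the polynomial $P_n$ has degree $n$ and satisfies $\ell[P_n]=(n-m+\alpha)P_n$.
\end{theorem}

\begin{proof}
The case $n=0$ is clear. For $n>m$, the first identity in \eqref{pair} gives the degree, and the two together give
\begin{equation}\label{SL}
-(xWP_n')'=nWP_n,
\end{equation}
that is, $\tau[P_n]=nP_n$.
\end{proof}

\subsection{Orthogonality and Norms}

Multiplication by $\eta$ is a unitary map of $L^2(x^{\alpha+1}e^{-x})$ onto $K$. Consequently, by \eqref{pair} and \eqref{Lnorm},
\begin{equation}\label{Kbasis}
\{P_n'\}_{n>m}\text{ is an orthogonal basis of }K,\qquad \|P_n'\|_K^2=\frac{n^2\,\Gamma(n-m+\alpha+1)}{(n-m-1)!}.
\end{equation}

\begin{theorem}\label{Norms}
The polynomials $\{P_n\}_{n\in I}$ are orthogonal in $H$, with
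\[
\|P_n\|_H^2=\frac{n\,\Gamma(n-m+\alpha+1)}{(n-m-1)!}\quad(n>m),\qquad
\|P_0\|_H^2=\frac{\Gamma(\alpha+1)\Gamma(-\alpha)\,m!}{\Gamma(m-\alpha)}.
\]
\end{theorem}

\begin{proof}
Multiply \eqref{SL} by $P_j$ and integrate by parts. The boundary terms vanish, leaving
\begin{equation}\label{HK}
n(P_n,P_j)_H=(P_n',P_j')_K\qquad(n>m,\ j\in I).
\end{equation}
With \eqref{Kbasis}, this gives the orthogonality and the norms for $n>m$.

For the remaining norm, let $j\in\mathbb{N}$ and $c=j-\alpha-1>0$. The formulas \eqref{Llad} read $x\eta_j'=j\eta_j-c\eta_{j-1}$ and $x\eta_{j-1}'=j\eta_j-(c+x)\eta_{j-1}$. Hence
\[
\Big(\frac{x^{\alpha+1}e^{-x}}{\eta_j\eta_{j-1}}\Big)'
=\frac{x^{\alpha}e^{-x}}{\eta_j\eta_{j-1}}\Big(c\,\frac{\eta_{j-1}}{\eta_j}-j\,\frac{\eta_j}{\eta_{j-1}}\Big)=cW_j-jW_{j-1}.
\]
The left-hand side has integral zero over $(0,\infty)$. Since $W_0=x^\alpha e^{-x}$, we obtain
\[
\int_0^\infty W_m\,dx=\Gamma(\alpha+1)\prod_{j=1}^m\frac{j}{j-\alpha-1}=\frac{\Gamma(\alpha+1)\Gamma(-\alpha)\,m!}{\Gamma(m-\alpha)}.\qedhere
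\]
\end{proof}

\subsection{Completeness}

It remains to carry the basis property in \eqref{Kbasis} from $K$ back to $H$.

\begin{theorem}\label{Complete}
The polynomials $\{P_n\}_{n\in I}$ form a complete orthogonal set in $H$.
\end{theorem}

\begin{proof}
Let $\varphi$ be smooth with compact support in $(0,\infty)$. By \eqref{Kbasis}, $\varphi'=\sum_{n>m}c_nP_n'$ in $K$. The $P_n$ are orthogonal and $\|P_n\|_H\le\|P_n'\|_K$ by \eqref{HK}, so the series $g=\sum_{n>m}c_nP_n$ converges in $H$. Both weights are continuous and positive on $(0,\infty)$, so (F1) gives $g'=\varphi'$. Thus $\varphi-g$ is a multiple of $P_0=1$, and $\varphi$ lies in the closed span of $\{P_n\}_{n\in I}$. Such functions $\varphi$ are dense in $H$.
\end{proof}

\subsection{Spectral Analysis}

Let
\begin{align*}
\Delta&=\{f:(0,\infty)\to\mathbb{C}\mid f,f'\in AC_{\mathrm{loc}}(0,\infty);\ f,\ell[f]\in H\},\\
\mathcal{D}(T)&=\{f\in\Delta\mid \lim_{x\to0^+}x^{\alpha+1}f'(x)=0\},
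\end{align*}
and define $Tf=\ell[f]$ for $f\in\mathcal{D}(T)$. The maximal operator $T_1$ is $\ell$ acting on $\Delta$, and the minimal operator is $T_0=T_1^*$.

The next lemma uses nothing special about our $\eta$, so we state it in a form that also covers Types I and II.

\begin{lemma}\label{Diag}
Let $\alpha>-1$, let $\eta$ be any real polynomial with no zero in $[0,\infty)$, and let $r$ be a bounded, continuous, real function on $(0,\infty)$. Put $W=x^\alpha e^{-x}/\eta^2$ and $\ell=\tau+r$, and define $H$, $\tau$, $\Delta$ and $T$ as above. Suppose that $H$ has an orthonormal basis of real polynomials $e_n$ with $\ell[e_n]=\lambda_ne_n$. Then $T$ is the diagonal operator $M$ of \textup{(F2)}.
\end{lemma}

\begin{proof}
Note that the boundary condition is equivalent to $xWf'\to0$ as $x\to0^+$.

\emph{$M\subset T$.} Let $f\in\mathcal{D}(M)$ and let $f_N$ be the partial sums of its expansion. Then $f_N\to f$ and $\tau[f_N]\to g:=Mf-rf$ in $H$. Since $f_N$ is a polynomial,
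\[
xW(x)f_N'(x)=-\int_0^x\tau[f_N]\,W\,dt.
\]
As $W$ is integrable, the Cauchy--Schwarz inequality shows that the right-hand side converges uniformly to $-\int_0^xgW\,dt$. By (F1),
\[
xW(x)f'(x)=-\int_0^xgW\,dt.
\]
This says that $f\in\mathcal{D}(T)$ and $\tau[f]=g$, so $Tf=Mf$.

\emph{$T\subset M$.} Let $f\in\mathcal{D}(T)$, fix $p=e_n$, and put $b=xW(fp'-f'p)$. Then $b'=(Tf-\lambda_nf)pW$ is integrable, so $b$ has finite limits at both endpoints, and
\[
b(\infty)-b(0)=(Tf,e_n)_H-\lambda_n(f,e_n)_H.
\]
The boundary condition gives $xWfp'\to b(0)$ as $x\to0^+$. Since $Wfp'$ is integrable and $1/x$ is not, $b(0)=0$. At the other endpoint, the product rule gives
\[
(xWfp)'=-b+Wfs,\qquad\text{where } s=2xp'+\Big(\alpha+1-x-2x\frac{\eta'}{\eta}\Big)p\in H.
\]
Here $Wfs$ is integrable. Integrating over $(1,x)$ and dividing by $x$, we find that $Wfp\to-b(\infty)$ as $x\to\infty$. Since $Wfp$ is integrable, $b(\infty)=0$. Thus $(Tf,e_n)_H=\lambda_n(f,e_n)_H$ for every $n$, which means that $f\in\mathcal{D}(M)$ and $Mf=Tf$.
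\end{proof}

Returning to Type III, we complete the proof of the main theorem.

\begin{theorem}\label{SA}
Let $m\in\mathbb{N}$ and $-1<\alpha<0$. The operator $T$ is a self-adjoint extension of $T_0$ in $H$, and $\{L_{m,n}^{\mathrm{III},\alpha}\}_{n\in I}$ is a complete set of eigenfunctions of $T$. The spectrum of $T$ consists of simple eigenvalues and equals
\[
\sigma(T)=\{n-m+\alpha\mid n=0,m+1,m+2,\ldots\}.
\]
Moreover, $\ell$ has no polynomial eigenfunction of degree $1,\ldots,m$.
\end{theorem}

\begin{proof}
By Theorems \ref{Eigen} and \ref{Complete}, Lemma \ref{Diag} applies with $r=\alpha-m$ and $e_n=P_n/\|P_n\|_H$. The numbers $n-m+\alpha$ are distinct and have no finite accumulation point, so (F2) gives the self-adjointness and the spectrum. From $T\subset T_1$ we get $T_0=T_1^*\subset T^*=T$. Finally, a polynomial eigenfunction of $\ell$ lies in $\mathcal{D}(T)$, and is therefore a multiple of some $P_n$ with $n\in I$.
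\end{proof}

\begin{remark}\label{Def}
The deficiency index, which was not used above, can now be read off. For $f\in\Delta$, the function $(xWf')'$ is integrable, so $\lim_{x\to0^+}x^{\alpha+1}f'(x)$ exists. This functional has kernel $\mathcal{D}(T)$. It is non-zero on $x^{-\alpha}$, which belongs to $\Delta$ because $\tau[x^{-\alpha}]=-\alpha x^{-\alpha}(1+2\eta'/\eta)$. Hence $\dim(\Delta/\mathcal{D}(T))=1$, and von Neumann's formulas show that $T_0$ has deficiency index $(1,1)$.
\end{remark}

\section{Two Further Applications}\label{S4}

\subsection{The Type I and Type II Operators}

The Type I and Type II expressions have the form $\tau+r$ of Lemma \ref{Diag}, with the following data:
\[
\begin{array}{llll}
\text{Type I:}&\alpha>0,&\eta=L_m^{\alpha-1}(-x),&r=2\alpha\eta'/\eta-m;\\[3pt]
\text{Type II:}&\alpha>m-1,&\eta=L_m^{-\alpha-1}(x),&r=m-2x\eta'/\eta.
\end{array}
\]
In both cases the coefficients of $\eta$ are non-zero and of one sign, so $\eta$ has no zero in $[0,\infty)$ and $r$ is bounded. Each expression has real polynomial eigenfunctions of degrees $n\ge m$, with eigenvalues $n-m$, which form an orthogonal basis of $L^2(W)$. These facts are quoted in \cite{LLMS} from \cite{GKM10,GKM12}, and we also take them as known.

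\begin{theorem}[{\cite[Theorems 3.5 and 4.3(b)]{LLMS}}]
For Types I and II, the operator $T$ is self-adjoint and $\sigma(T)=\mathbb{N}_0$. If $\alpha\ge1$, then $\mathcal{D}(T)=\Delta$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{Diag} and (F2). Let $\alpha\ge1$ and $f\in\Delta$. As in Remark \ref{Def}, $x^{\alpha+1}f'$ has a limit $c$ at $0$. If $c\ne0$, then $f\sim-(c/\alpha)x^{-\alpha}$ there, contrary to $f\in L^2(W)$.
\end{proof}

\begin{remark}
For $0<\alpha<1$, the map $y\mapsto f=x^{-\alpha}y$ is unitary from the Type III space with parameter $-\alpha$ onto the Type I space with parameter $\alpha$. As observed in \cite{LLMS}, it intertwines the two expressions. Since $xf'+\alpha f=x^{1-\alpha}y'$, it carries the operator of Theorem \ref{SA} to the Type I operator with boundary condition $\lim_{x\to0^+}(xf'+\alpha f)=0$. Thus \cite[Theorem 3.6]{LLMS} is a restatement of Theorem \ref{SA}.
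\end{remark}

\subsection{The Roots of the Type III Polynomials}

We resume the notation of Section \ref{S3}, with $n>m$ and $q=L_{n-m-1}^{\alpha+1}$. By \eqref{pair}, the critical points of $P_n$ are the $m$ negative zeros of $\eta$ and the $n-m-1$ positive zeros of $q$. All of them are simple zeros of $P_n'$.

\begin{theorem}[{\cite[Theorem 5.5]{LLMS}}]
Each of the $n$ open intervals into which the zeros of $\eta q$ divide the real line contains exactly one root of $P_n$. The root in the interval containing $0$ is positive.
\end{theorem}

\begin{proof}
By \eqref{pair} and \eqref{xi}, we have $nP_n=-xP_n''$ at a zero of $q$, and $nP_n=xP_n''$ at a zero of $\eta$. So $nP_n=-|x|P_n''\ne0$ at every critical point. Hence $P_n$ is positive at its local maxima and negative at its local minima. It is strictly monotone on each of the $n$ intervals and unbounded on the outer two, so it has exactly one root in each. On the interval containing $0$ we have $P_n'>0$, while $P_n(0)=-(\alpha+1)\eta(0)q(0)<0$.
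\end{proof}

\end{document}
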